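# Feigenbaum graphs at all accumulation points: optimal degree growth and Pesin-like identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the horizontal visibility graph of the critical orbit at an arbitrary accumulation point of a unimodal map, and determine how its largest degree $K(N)$ can grow with the network size $N$. Always $K(N)=o(N)$, and $K(N)\ge 2\alpha(N)-11$ for infinitely many $N$, where $\alpha$ is the inverse Ackermann function. Both bounds are optimal, including the factor 2: every nondecreasing $g$ with $2\alpha(N)\le g(N)=o(N)$ is the exact envelope of $K$ at some parameter of the logistic map. We find exactly when a spectrum of $q$-generalized graph Lyapunov exponents exists, and show that every $q<1$ occurs. We then prove Pesin-like identities in which the entropy is obtained independently, by counting subgraphs. The known results for period doubling are the simplest case.

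## I. Introduction

For a chaotic interval map with an absolutely continuous invariant measure, Pesin's identity [1] equates the Kolmogorov–Sinai entropy with the Lyapunov exponent. At the period-doubling accumulation point both vanish, and the identity says nothing about the power-law fluctuations that remain. Baldovin, Mayoral and Robledo [2,3] described these fluctuations with a deformed logarithm and proposed Pesin-like identities between generalized exponents and Tsallis entropy rates. Their interpretation has been disputed [4].

Luque, Lacasa and Robledo [5] carried this description to networks through the horizontal visibility (HV) algorithm [6]. At the period-doubling point, node $m2^j$ with $m$ odd has degree $k=2j+2$. Taking $e^{k-2}$ as a sensitivity, they obtained exponents $\lambda_q=2/(m\log 2)$ with $q=1-(\log 2)/2$, and matched them with entropy growth rates. The scheme was extended to circle maps with winding numbers $[b,b,\dots]$ in [7], and the graphs of doubling cascades inside periodic windows are described in [8,9]. In all these cases the degrees grow logarithmically. Moreover, in [5,7] the number of states in the entropy is set equal to the sensitivity, so the two sides of the identity are not independent.

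Here we treat all accumulation points of unimodal maps, an uncountable family. Our main result, Theorem 1, gives the optimal range of growth of the degree fluctuations. Determinism forces the degrees to be unbounded, but only at the inverse Ackermann rate. We also replace the assigned entropy by a counted one.

The paper is arranged as follows. We first give the degree of every node. We then prove the growth theorem and classify the generalized Lyapunov exponents. Finally we count the subgraphs of the network and derive the Pesin-like identities.

## II. The Feigenbaum graph at an arbitrary accumulation point

The HV graph of a series $x_0,x_1,\dots$ links $i<j$ when $x_n<\min(x_i,x_j)$ for all $i<n<j$. We call $x_i$ the height of node $i$.

Let $f$ be a continuous interval map, strictly increasing to the left of $c$ and strictly decreasing to its right. Itineraries are written with the symbols $L,C,R$. We use the following standard facts [10–12].

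* Points with different itineraries are ordered by the first differing symbol. The order is $L<C<R$ after an even number of $R$'s, and the reverse after an odd number.
* A word that ends in its only $C$ and exceeds all its proper shifts is the itinerary of the highest point of a superstable cycle of the logistic map. We call such a word, of length at least 2, a *cycle*.
* An *accumulation point* is an infinitely renormalizable map. It is described by a sequence of cycles $\sigma_1,\sigma_2,\dots$ of periods $p_1,p_2,\dots$, and every sequence occurs in the logistic family. Its critical orbit $x_t=f^{t+1}(c)$ avoids $c$, and the itinerary of this orbit is not eventually periodic.
* The residue classes of this orbit modulo $p_1$ lie in intervals with disjoint interiors, ordered as the points of $\sigma_1$. The subsequence $x_{p_1t}$ is the critical orbit of a unimodal map $\mathcal Rf$ described by $\sigma_2,\sigma_3,\dots$

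Period doubling is the case $\sigma_j=RC$ for all $j$.

Let $y_0,\dots,y_p=y_0$ be one turn of a cycle $\sigma$, starting at its highest point. Its *motif* is the HV graph of these data without the link $(0,p)$. Write $k_\sigma(m)$ for the degree in the motif of the inner node $m \bmod p$, and $\kappa_\sigma$ for the sum of the degrees of the two end nodes. Put

$$P_j=p_1\cdots p_j,\qquad \Lambda_j=\kappa_{\sigma_1}+\dots+\kappa_{\sigma_j},\qquad P_0=1,\quad \Lambda_0=0 .$$

The multiples of $p_1$ are higher than all other nodes and block their view. Hence the graph of $f$ is the graph of $\mathcal Rf$ with the motif of $\sigma_1$ inserted between every two consecutive nodes. This is the mechanism used for period doubling in [8,9]. Iterating it gives:

**(S)** Consecutive multiples of $P_j$ are linked. The subgraphs on the intervals $[sP_j,(s+1)P_j]$ are all identical. Any link not contained in such an interval joins two multiples of $P_j$.

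Each insertion adds $\kappa_\sigma$ to the degree of every existing node other than $0$. Writing $N\ge1$ uniquely as $N=mP_j$ with $p_{j+1}\nmid m$, we obtain

$$k(N)=\Lambda_j+k_{\sigma_{j+1}}(m). \tag{1}$$

For period doubling this is $2j+2$.

## III. Fluctuating dynamics: growth laws and graph-theoretical Lyapunov exponents

Let $G_N$ be the subgraph on the nodes $0,\dots,N$. Its largest degree $K(N)$ is the amplitude of the fluctuations. In $G_{P_j}$ the two end nodes have degree at most $\Lambda_j+1$, and node $0$ is linked to $P_0,\dots,P_j$. With (1), this shows that $K(N)$ is of order $\log N$ whenever the periods $p_j$ are bounded.

To describe the general case we need the Ackermann hierarchy,

$$A_1(n)=2n,\qquad A_d(1)=2,\qquad A_d(n)=A_{d-1}\big(A_d(n-1)\big).$$

Thus $A_2(n)=2^n$, and $A_3(n)$ is a tower of $n$ twos. These functions are nondecreasing in both arguments. Put $A(d)=A_d(3)$ and

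$$\alpha(N)=\min\{d\ge1:\ A(d)\ge N\}.$$

This $\alpha$ is unrelated to Feigenbaum's constant. Denoting $m$-fold composition by a superscript $(m)$, we have

$$A_d^{(m)}(2m)\le A_{d+1}(2m),\qquad A(d+1)=A_{d-1}(A(d))\quad(d\ge2). \tag{2}$$

The first relation follows from $A_{d+1}(2m)=A_d^{(m)}\big(A_d^{(m)}(1)\big)$ and $A_d^{(m)}(1)\ge 2^m\ge 2m$. The second follows from $A_{d+1}(2)=4$.

**Theorem 1.**

(i) *At every accumulation point, $K(N)=o(N)$, and $K(P_j)\ge 2\alpha(P_j)-11$ for all $j$.*

(ii) *Let $g$ be nondecreasing with $2\alpha(N)\le g(N)=o(N)$. There is an accumulation point of the logistic map at which*

$$\limsup_{N\to\infty}\frac{K(N)}{g(N)}=1 .$$

The choice $g=2\alpha$ shows that the factor 2 in (i) is optimal. The proof has two parts: long links force large degrees, and suitable cycles attain the resulting bound.

### Long links force large degrees

**Proposition 2.** *Consider an orbit of a unimodal map that avoids $c$ and whose itinerary is not eventually periodic. Suppose that $i_0<i_1$ are linked, and that the subgraph on $i_0,\dots,i_1$ has all degrees at most $K$. Then*

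$$i_1-i_0\le A\big(\lceil K/2\rceil+5\big).$$

Several ingredients of the proof have precedents. That visibility patterns correspond to intervals was observed for the fully chaotic logistic map by Lacasa and Just [13]. The trees below are Cartesian trees, which for the lexicographic order are Lyndon trees [14]. Building them in increasing order imitates Lazard elimination [15], and the counting is of the kind used for controlled sequences [16].

*Proof.* We may assume $i_1-i_0\ge2$, so that $K\ge2$. All shifts of the itinerary are distinct, so they determine the order of the heights. We may therefore replace the orbit by the orbit of the full tent map with the same itinerary.

*Step 1: children and ranks.* For an inner node $i$, that is $i_0<i<i_1$, let $\nu(i)\le i_1$ be the first later node that is higher. The *children* of $i$ are its neighbours strictly between $i$ and $\nu(i)$. They are $i+1,\nu(i+1),\nu(\nu(i+1)),\dots$, up to but excluding $\nu(i)$, and their heights increase. Let $\chi(i)$ be their number.

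Define the *rank* $r(i)$ to be $0$ if $i$ has no children, and otherwise one more than the rank of its last child.

The node $i$ has $\chi(i)+1$ links to the right. The node $\nu(i)$ is linked to $i$, to the last child of $i$, to the last child of that child, and so on, which makes $r(i)+1$ nodes. Hence $\chi(i)<K$ and $r(i)<K$.

If $j,j'$ are consecutive children of one node, then $j'=\nu(j)$ is also linked to that parent. Counting the links of $j'$ gives

$$r(j)+\chi(j')+3\le K. \tag{3}$$

*Step 2: types.* The *type* of $i$ consists of the itinerary symbols at times $i,\dots,\nu(i)-1$, together with the numbers $\nu(j)-i$ for $i\le j<\nu(i)$. Equivalently, it consists of the symbol of $i$ and the ordered list of the types of its children. We apply the words child and rank to types as well.

On the cylinder of the given symbols, the relevant iterates of the tent map are affine. The points of a given type are therefore cut out by affine inequalities and form an interval. Different types give disjoint intervals.

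List the types of the inner nodes by height as $\tau_1<\dots<\tau_T$. The children of a type form a nondecreasing list and are strictly lower than that type.

The number of ways to choose a symbol and a list of at most $K$ children among $\tau_1,\dots,\tau_t$ is at most

$$B(t)=2(t+2K)^K .$$

Put $\phi(t)=8KB(t)$. Since $(1+1/2K)^K<2$, we have $\phi(t+1)\le2\phi(t)$.

We also need a monotonicity property.

**(M)** Among types with the same symbol, the same first $a$ children, and more than $a$ children, the $(a+1)$th child is a monotone function of the type.

Indeed, these types share the itinerary up to the time of that child, and the corresponding iterate is monotone on their common cylinder.

*Step 3: runs.* An *$(a,b)$-run* is a list $\tau_{t+1},\dots,\tau_{t'}$ of consecutive types that have the same symbol, more than $a$ children, the same first $a$ children, and rank at least $b$. We claim that for every $n\ge0$,

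$$a+b\ge K-2n\quad\Longrightarrow\quad \phi(t')\le A_{n+2}^{(K)}\big(\phi(t)\big). \tag{4}$$

A child of a member of the run is either at most $\tau_t$ or itself in the run. We argue by induction on $n$, and abbreviate $B=B(t)$, $\phi=\phi(t)$.

Let $n=0$. By (3), no two members of the run can be consecutive children. So in each member only the last child can lie in the run. A member is then specified by one of at most $B$ choices, together with that last child if it lies in the run.

Passing to the last child lowers the rank, so this process leaves the run within $K$ steps. Thus $t'-t\le KB^K$, and $t'+2K\le (K+1)B^K\le\phi^K$. It follows that

$$\phi(t')\le\phi^{K^2+1}\le\phi^{\phi}\le 2^{2^{\phi}}\le A_2^{(K)}(\phi).$$

Now let $n\ge1$, and let the run be nonempty. Call *first round* the set of members whose $(a+1)$th child is at most $\tau_t$. It contains $\tau_{t+1}$, so by (M) it is an initial segment of the run. Every remaining member has its last child in the run. The remainder is therefore an $(a,b+1)$-run.

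By (M), the first round splits into at most $t$ segments on which the $(a+1)$th child is constant. We isolate two kinds of members.

* Members with exactly $a+1$ children. There is at most one in each segment.
* Members of rank exactly $b$. Their last child is outside the run, so all their children are at most $\tau_t$. There are at most $B$ of them.

This cuts the round into at most $t+2(t+B)\le4B$ pieces, each a single type or an $(a+1,b+1)$-run.

By induction, crossing one piece changes the current value of $\phi(\cdot)$ by at most one application of $A_{n+1}^{(K)}$. By (2), its value at the end of the round is at most

$$A_{n+1}^{(4KB)}(8KB)\le A_{n+2}(\phi).$$

Repeat the argument on the remainder. Each round raises the lower bound on the rank, and ranks are less than $K$. So at most $K$ rounds are needed, which proves (4).

*Step 4: the length of the link.* Take $n=\lceil K/2\rceil$. Types with symbol $L$ precede those with symbol $R$, and each symbol has at most one childless type. The full list therefore consists of at most six pieces, each a single type or a $(0,0)$-run. By (4) and (2),

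$$\phi(T)\le A_{n+2}^{(6K)}(\phi(0))\le A_{n+3}(\phi(0)).$$

A node of type $\tau_s$ has $\nu(i)-i\le K^{s-1}$, by induction on $s$. The inner neighbours of $i_0$ are $i_0+1,\nu(i_0+1),\dots$, and there are fewer than $K$ of them. Hence

$$i_1-i_0\le K^T\le 2^{\phi(T)}\le A_{n+2}\big(A_{n+3}(\phi(0))\big)=A_{n+3}(\phi(0)+1).$$

Finally,

$$\phi(0)+1\le2^{K^2+K+5}\le 2^{4n^2+2n+5}\le 2^{A(n+3)}\le A(n+4),$$

because $A(4)=65536$ and $A(d+1)\ge2^{A(d)}$ for $d\ge3$. By (2), $i_1-i_0\le A(n+5)$. ∎

The same proof applies to any piecewise monotone map with $M$ branches, including circle maps cut open at a point. Use an affine model with $M$ full branches of the same orientations. Replace the prefactor 2 in $B(t)$ by $M$, and the six pieces by $3M$. Only the constant 5 changes.

### Long cycles with small degrees

Consider an ordered alphabet $Z_1<X_1<\dots<Z_n<X_n$. Given a word $w$, append a symbol $\infty$ larger than all letters, and order the positions of $w$ lexicographically by their tails. Add at each end a *sentinel* node higher than all the letters. Let $\Gamma(w)$ be the resulting HV graph without the link between the sentinels.

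**Lemma 3.** *For all $d,n\ge1$ there is a set $U_d(n)$ of $A_d(n)$ words $w$ such that, in $\Gamma(w)$:*

(a) *the first letter is the highest one, so the left sentinel has degree 1;*

(b) *each $X$ is followed by a lower node and each $Z$ by a higher node, so $w$ ends in a $Z$;*

(c) *each letter has at most $d+2$ links to the left and $d+1$ to the right, and the right sentinel has degree at most $d+1$.*

*Proof.* If $d=1$ or $n=1$, take the $2n$ words $Z_i$ and $X_iZ_i$.

Otherwise we use induction on $d$ and then on $n$. Let $u_1,\dots,u_M$ be the words of $U_d(n-1)$, in increasing order of $u_i\infty$. Define blocks

$$Z_i'=X_n\,u_i\,Z_n,\qquad X_i'=X_n\,u_i .$$

Let $U_d(n)$ consist of the words $w$ obtained by substituting these blocks for the letters of some $v\in U_{d-1}(M)$. The letter $X_n$ marks the block starts, so $v$ can be recovered from $w$. The number of words is $A_{d-1}(A_d(n-1))=A_d(n)$.

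Each copy of $u_i$ is followed by $Z_n$, $X_n$ or $\infty$, all of which exceed its letters. Its positions are therefore ordered as in $\Gamma(u_i)$, and the two adjacent nodes act as its sentinels.

For the same reason, tails that begin with different blocks are ordered according to $Z_1'<X_1'<Z_2'<\cdots$. So the block starts are ordered as the letters of $v$. They are also higher than all other letters. This proves (a) and (b), and shows that $\Gamma(w)$ is $\Gamma(v)$ with the block interiors inserted.

For (c), letters inside a copy of $u_i$ keep their degrees. The other nodes are as follows.

* A letter $Z_n$ has at most $(d+1)+1$ links to the left and one to the right.
* The start of an $X'$ block has at most $d$ links to the right in $\Gamma(v)$, and gains one.
* The start of a $Z'$ block has one link to the right in $\Gamma(v)$, by (b), and gains two. The total is $3\le d+1$.
* A start that follows a $Z'$ block has at most $d+1$ links to the left in $\Gamma(v)$, and gains one.
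* A start that follows an $X'$ block has one link to the left in $\Gamma(v)$, by (b), and gains at most $d+1$.
* The first start has one link to the left.
* The right sentinel follows a $Z'$ block. It has at most $d$ links in $\Gamma(v)$, and gains one. ∎

We now turn words into cycles. Put $E_k=RL^kR$. To a word $w=w_1\cdots w_s$ in the letters $1<\dots<6$ associate

$$\sigma(w)=E_8\,E_{w_1}\cdots E_{w_s}\,E_7\,C .$$

Each $E_k$ contains two $R$'s, and $E_k<E_{k+1}$. The shifts that begin at the start of some $E_k$ begin with $RL$. All other shifts begin with $L$, $C$, $RR$ or $RC$, and are lower.

The starts are therefore ordered as the nodes of $\Gamma(w)$, with $E_8$ and $E_7$ as sentinels. In particular $\sigma(w)$ exceeds its shifts, so it is a cycle.

Its motif consists of $\Gamma(w)$, the links from the start of $E_7$ to the two end nodes, and at most nine lower nodes in each gap between starts. These lower nodes have degree at most 10 and add at most 18 links to any start. If the left sentinel has degree 1 in $\Gamma(w)$, then $\kappa\le(2+9)+(1+9)=21$. We use two families with this property.

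*Slow cycles.* For $d\ge4$, relation (2) gives $A(d+1)\ge A_3(A(d))\ge6^{A(d)+1}$. So the set $U_{d+1}(3)$ of words over six letters contains a word longer than $A(d)$. Its cycle satisfies

$$p>A(d),\qquad \kappa\le21,\qquad k_\sigma(m)\le2d+23\ \text{ for all inner nodes } m. \tag{5}$$

*Star cycles.* For $w=2\,1^n$ the period is $3n+24$, and $\kappa\le21$. The heights of the letters $1$ increase. So the start of $E_2$, which we call the hub, is linked to all $n$ starts of $E_1$, at times $3i+11$ for $1\le i\le n$. The hub has at most 20 other links, and all other inner nodes have degree at most 22.

### Proof of Theorem 1

(i) Fix $j$. By (S), a node that is not a multiple of $P_j$ has degree at most $P_j$. A multiple of $P_j$ has degree at most $\Lambda_j+N/P_j$ in $G_N$. Thus $\limsup K(N)/N\le1/P_j$ for every $j$.

Proposition 2, applied to the link $(0,P_j)$, gives $\alpha(P_j)\le\lceil K(P_j)/2\rceil+5$. This implies the lower bound.

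(ii) Let $\sigma_{2i-1}$ be a slow cycle with $d=(i+1)^2$. Let $\sigma_{2i}$ be the star cycle whose parameter $n_i$ is the least $n\ge1$ with

$$n\ge g\big((3n+24)P_{2i-1}\big).$$

Such an $n$ exists because $g(N)=o(N)$. The hub gives $K(P_{2i})\ge n_i\ge g(P_{2i})$, so the upper limit is at least 1.

For the reverse inequality, take any copy of the hub of any $\sigma_{2i}$. Suppose that $n'$ of its $n_i$ links to starts of $E_1$ are present in $G_N$. If $n'\ge6$, then $(3n'+11)P_{2i-1}\le N$, and the minimality of $n_i$ gives

$$n'-5<g\big((3n'+9)P_{2i-1}\big)\le g(N).$$

So $n'\le g(N)+5$ in all cases.

Now let $P_{2i-2}<N\le P_{2i}$ with $i\ge2$. Then $N>p_{2i-3}>A(i^2)$, so $g(N)\ge2i^2$. Since $\Lambda_{2i}\le42i$, the insertion rule of Sec. II and (5) give

$$K(N)\le42i+\max\{2(i+1)^2+23,\ g(N)+25\}=g(N)+O\big(\sqrt{g(N)}\big).$$

Since $g(N)\to\infty$, the upper limit is at most 1. ∎

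### Generalized exponents

Following [5], we measure the sensitivity at $N=mP_j$ by the degree gained through renormalization:

$$\xi(N)=\exp\big[k(N)-k_{\sigma_{j+1}}(m)\big]=e^{\Lambda_j}.$$

Since $\Lambda_j\le2K(P_j)$, Theorem 1 shows that the ordinary exponent $\lim N^{-1}\log\xi(N)$ vanishes at every accumulation point.

Let $\log_qx=(x^{1-q}-1)/(1-q)$ and $D=1-q$. For $j\ge1$, the generalized exponent is

$$\lambda_q(N)=\frac{\log_q\xi(N)}{N-m}=\frac{1}{Dm}\,\frac{e^{D\Lambda_j}-1}{P_j-1}. \tag{6}$$

Call the accumulation point *stationary* if all the $\sigma_j$ equal one cycle, with data $p$ and $\kappa$. Then (6) is independent of $j$ for one value of $q$:

$$q=1-\frac{\log p}{\kappa},\qquad \lambda_q=\frac{\kappa}{m\log p}. \tag{7}$$

For the cycle $RL^{p-2}C$ the inner heights increase, so $\kappa=p$. The case $p=2$ recovers the spectrum of [5]. Period tripling has $q=1-(\log3)/3$.

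In general, call $q$ an *index* of the accumulation point if $\lambda_q(P_j)$ stays between two positive constants. No $q\ge1$ is an index, since then $\log_q\xi\le\log\xi$. By (6), a number $q<1$ is an index if and only if

$$\sup_j\,\big|D\Lambda_j-\log P_j\big|<\infty. \tag{8}$$

*Every $q<1$ is the index of a logistic accumulation point with bounded periods.* Indeed, $(\log p)/\kappa$ tends to $0$ along the cycles $RL^{p-2}C$ and to infinity along the star cycles. Fix one cycle with this ratio below $D$ and one with it above $D$. At each level use the first if the current value of $D\Lambda_j-\log P_j$ is negative, and the second otherwise. Then (8) holds.

An index need not exist. The points constructed in Theorem 1(ii) have $\Lambda_j\le21j$ while $(\log P_j)/j\to\infty$. For them no choice of $q$ makes $\log_q\xi$ grow linearly along the sizes $P_j$.

## IV. Entropic functionals and Pesin-like identities

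We now define an entropy without reference to $\xi$. Slide a window of $2P_j$ consecutive nodes along the network, and record the induced subgraph with its nodes labelled in time order. Let $\pi_j$ be the frequency distribution of the recorded graphs. This is a subgraph version of the block entropies of [13].

Each window contains exactly two multiples of $P_j$. By (S), its graph depends only on its starting position modulo $P_j$. Conversely, those two multiples are joined by the only link of length $P_j$ in the window, so the graph determines that position.

Hence $\pi_j$ is uniform on exactly $P_j$ graphs. Its Shannon entropy and its Tsallis entropy of order zero are

$$S_1[\pi_j]=\log P_j,\qquad S_0[\pi_j]=P_j-1. \tag{9}$$

Along the nodes $N=mP_j$ it is $S_0$ that grows linearly. Its rate is

$$h(N)=\frac{S_0[\pi_j]}{N-m}=\frac1m .$$

A third quantity comes from the degree distribution. Suppose that all periods are at most $p_*$. By (1), multiples of $P_j$ have degree greater than $\Lambda_j$, while all other nodes have degree at most $\Lambda_{j-1}+p_*$. The multiples have density $1/P_j$, and the increments of $\Lambda_j$ are bounded.

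So, under (8), the fraction of nodes with degree above $y$ lies between two positive multiples of $e^{-Dy}$. The deformation $D=1-q$ is thus the decay rate of the degree distribution, and can be read from the graph.

Combining these facts with (6)–(9) and Proposition 2 gives the following.

**Theorem 4.**

(i) *At every stationary accumulation point, let $D=(\log p)/\kappa$ be the decay rate of the degree distribution, and put $q=1-D$. For all $N=mp^j$ with $j\ge1$ and $p\nmid m$,*

$$h(N)=D\,\lambda_q(N),\qquad S_1[\pi_j]=D\log\xi(N). \tag{10}$$

(ii) *At an arbitrary accumulation point and for $D>0$, the relation $S_1[\pi_j]=D\log\xi(P_j)+O(1)$ holds if and only if $1-D$ is an index. Every $D>0$ occurs.*

(iii) *At every accumulation point,*

$$S_1[\pi_j]\le\log A\big(\lceil K(P_j)/2\rceil+5\big). \tag{11}$$

*This bound is optimal up to the value of the constant 5.*

For the last assertion, take $\sigma_1$ to be a slow cycle. By (5), $S_1[\pi_1]>\log A(d)$ while $K(P_1)\le2d+23$, and $d$ can be arbitrarily large.

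If, as in [5], one assigns $\xi$ equiprobable states to node $N$, then (7) extends the identity $h_q=\lambda_q$ of that paper to all stationary accumulation points. The actual number of subgraphs is $\xi^D$, which accounts for the factor $D$ in (10). In this respect (10) resembles the relation entropy = dimension × exponent for singular invariant measures [17].

## V. Conclusions

The logarithmic growth of the degrees at the period-doubling point holds whenever the renormalization periods are bounded. Over all accumulation points, the envelope of the fluctuations can be any nondecreasing sublinear function from $2\alpha(N)$ upward. It can be neither linear nor smaller than $2\alpha(N)$ by a fixed factor.

The $q$-deformed description applies exactly under condition (8), and every index $q<1$ occurs. For stationary cascades it gives exact Pesin-like identities between three separately defined quantities: a subgraph entropy, a degree expansion rate, and the decay rate of the degree distribution. When no index exists, the entropy still obeys the optimal bound (11). All these statements concern the graph-theoretical sensitivity, and we make no claim about derivatives of the map.
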